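# Trimers of identical Rashba-Dresselhaus fermions in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the exact solution for two Rashba-Dresselhaus fermions with zero-range $s$-wave attraction to three fermions, and prove that trimers form without a mass imbalance or a second species. First, we show that pure Rashba coupling of any strength produces infinitely many trimers at zero total momentum, for every strength of the attraction. At weak attraction we bound their binding energies from below and establish trimers at finite momentum and finite Dresselhaus coupling. We then add an in-plane Zeeman field and find an explicit range of fields and spin-orbit couplings in which a trimer lies below every atom-dimer state. In part of this range a low-density gas of two-body molecules is not the ground state.

## I. Introduction

Whether a bound pair can capture a third particle is a basic question in nuclear, atomic and condensed matter physics. For two-component fermions with a zero-range attraction, the Pauli principle usually prevents it. A trimer appears only when the mass ratio exceeds about 8.17 in three dimensions [1] or about 3.33 in two [2]. A dilute gas of equal-mass fermions is therefore normally described as a gas of pairs.

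Spin-orbit (SO) coupling changes the pairing problem by enlarging the set of low-energy single-particle states [3]. Takei, Lin, Anderson and Galitski [4] solved the two-particle problem in two dimensions for arbitrary Rashba and Dresselhaus couplings, and used the solution to describe a low-density molecular gas. Later work treated scattering and confinement [5], Zeeman fields at finite pair momentum [6], and the size of the pairs [7].

The SO-induced fermionic trimers known so far involve a second species. Shi, Cui and Zhai [8] found numerically that two heavy fermions bind to a light SO-coupled atom for mass ratios above about 5.92. Cui and Yi [9] found Borromean states of two Rashba fermions and a distinguishable atom, and related impurity trimers were studied in Ref. [10]. For a single SO-coupled species, atom-dimer scattering in three dimensions was considered in Ref. [11]. To our knowledge, no trimer has been established for the model of Ref. [4].

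Here we reduce the three-particle problem of that model exactly to one integral equation, and prove four results.

1. For pure Rashba coupling there are infinitely many trimers at zero total momentum, whatever the SO and interaction strengths. Angular momenta $j=\pm3/2$ are always bound.
2. At weak attraction, some of these trimers lie more than 110 times as far below the three-atom threshold as the atom-dimer threshold does.
3. At weak attraction, a trimer exists whenever no lowest-energy configuration of three free particles contains two equal momenta. This covers finite momenta and finite Dresselhaus coupling.
4. With a suitable in-plane field and weak attraction, a trimer lies below the atom-dimer states of *all* total momenta. It can also have a lower energy per particle than any dimer.

The first result builds on the fact that an attractive impurity binds infinitely many states below a ring of band minima [12,13]. Our problem has no attractive potential between atom and dimer. They interact by exchanging a fermion, which is repulsive in the forward direction, so the sign of the interaction must be determined in each channel.

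Section II derives the three-particle wave function and a criterion for binding. Section III proves the first three results, and Sec. IV the fourth. The supporting estimates are in the appendices.

## II. The exact three-particle wave function

We set $\hbar=m=1$. After rotating the momentum and spin axes, the single-particle Hamiltonian with Rashba coupling $\alpha$, Dresselhaus coupling $\beta$ and an in-plane Zeeman field $\mathbf H$ is

$$
\hat h(\mathbf k)=\frac{k^2}{2}+\hat{\boldsymbol\sigma}\cdot(L\mathbf k+\mathbf H),\qquad L=\mathrm{diag}(\alpha+\beta,\ \alpha-\beta).\tag{1}
$$

We take $\alpha>0$ and $0\le\gamma=\beta/\alpha<1$. The case $\gamma>1$ follows by exchanging $\alpha$ and $\beta$.

Let $\mathbf n(\mathbf k)$ be the unit vector along $L\mathbf k+\mathbf H$. The bands are $\epsilon_\pm=k^2/2\pm|L\mathbf k+\mathbf H|$, with projectors $P_\pm=(1\pm\hat{\boldsymbol\sigma}\cdot\mathbf n)/2$. We write $\epsilon=\epsilon_-$ and denote the lower-band spinor by $u(\mathbf k)$. The threshold for $N$ free particles, $T_N(\mathbf K)$, is the minimum of $\sum_i\epsilon(\mathbf k_i)$ at total momentum $\mathbf K$.

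Each pair interacts through a contact potential of strength $-g$ in the singlet state $|00\rangle$. We remove the momentum cutoff $\Lambda$ with $4\pi/g=\ln(1+\Lambda^2/E_B)$, where $E_B>0$ is the binding energy without SO coupling. We define $\ell=\ln(\alpha^2/E_B)$. *Weak attraction* means $\ell\to\infty$ with all other parameters fixed.

The two-particle solution enters through the inverse $T$-matrix, defined for $E<T_2(\mathbf Q)$ by

$$
D(\mathbf Q,E)=\int\frac{d^2k}{\pi}\left[\frac1{k^2+E_B}-\sum_{s_1,s_2=\pm}\frac{w_{s_1s_2}}{\epsilon_{s_1}(\mathbf k_1)+\epsilon_{s_2}(\mathbf k_2)-E}\right].\tag{2}
$$

Here $\mathbf k_{1,2}=\mathbf Q/2\pm\mathbf k$ and $w_{s_1s_2}=(1-s_1s_2\,\mathbf n_1\cdot\mathbf n_2)/4$. The sum is the singlet element of the two-particle Green function of Ref. [4]. The function $D$ is smooth and strictly decreasing in $E$, and $D-\ell$ does not depend on $E_B$.

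The dimer energy $E_2(\mathbf Q)$ is the zero of $D$. If there is no zero we put $E_2=T_2$. The binding energy is $\Delta(\mathbf Q)=T_2(\mathbf Q)-E_2(\mathbf Q)$. Appendix A proves the following properties.

**(P1)** $E_2(\mathbf Q)-Q^2/4$ is concave in $\mathbf Q$.

**(P2)** In a pair or triple that attains $T_N$, the bands are nondegenerate at each momentum, and unequal momenta have unequal $\mathbf n$. If $T_2(\mathbf Q)$ is attained by unequal momenta, then $\Delta(\mathbf Q)>0$ for every $E_B$.

**(P3)** As $\ell\to\infty$, $\ell\Delta(\mathbf Q)\to0$ uniformly for bounded $\mathbf Q$.

**(P4)** Suppose that $T_2(\mathbf Q_0)$ is attained by only one unordered pair $\mathbf k_a\ne\mathbf k_b$, and that the mean $\overline W$ of the Hessians of $\epsilon$ at these points is positive definite. Put $\nu=(1-\mathbf n_a\cdot\mathbf n_b)/2$ and $A=\nu/\sqrt{\det\overline W}$. Then

$$
D(\mathbf Q,E)=A\ln\frac{T_2(\mathbf Q)-E}{\Delta_0}+o(1),\qquad \Delta_0=\mathrm{const}\times e^{-\ell/A},\tag{3}
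$$

uniformly in $\ell$, as $\delta=T_2(\mathbf Q)-E\to0^+$ with $|\mathbf Q-\mathbf Q_0|^2=O(\delta)$. In particular, $\Delta(\mathbf Q_0)/\Delta_0\to1$.

Now consider three fermions with total momentum $\mathbf K$. The lowest energy at which they can break apart is

$$
\Sigma=\min_{\mathbf p}\,[\epsilon(\mathbf p)+E_2(\mathbf K-\mathbf p)]\le T_3(\mathbf K).\tag{4}
$$

A *trimer* is a normalizable state with energy $E<\Sigma$.

Define the spinor $f(\mathbf k_1)=g\int\frac{d^2k}{(2\pi)^2}\,{}_{23}\langle00|\Psi\rangle$, where $\mathbf k$ is the relative momentum of particles 2 and 3. The Schrödinger equation and antisymmetry give

$$
\Psi=\Big[\sum_i\hat h_i(\mathbf k_i)-E\Big]^{-1}\Big[f(\mathbf k_1)|00\rangle_{23}+f(\mathbf k_2)|00\rangle_{31}+f(\mathbf k_3)|00\rangle_{12}\Big].\tag{5}
$$

We insert (5) into the definition of $f$. The first term combines with $1/g$ to give $D$, and the other two contribute equally. Two identities evaluate their spin sums. First, $P_s$ acting on one member of a singlet equals $P_{-s}$ acting on the other. Second, ${}_{23}\langle00|\,(f_2|00\rangle_{31})=-f_1/2$, where the subscript shows which particle carries the spinor.

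For $\Lambda\to\infty$ we obtain $F(E)f=0$, where

$$
[F(E)f](\mathbf p)=\sum_{s}D\big(\mathbf K-\mathbf p,E-\epsilon_s(\mathbf p)\big)P_s(\mathbf p)f(\mathbf p)+\int\frac{d^2q}{\pi}X(\mathbf p,\mathbf q)f(\mathbf q),\tag{6}
$$

$$
X(\mathbf p,\mathbf q)=\sum_{s_1,s_2,s_3}\frac{P_{s_1}(\mathbf p)P_{-s_3}(\mathbf r)P_{s_2}(\mathbf q)}{\epsilon_{s_1}(\mathbf p)+\epsilon_{s_2}(\mathbf q)+\epsilon_{s_3}(\mathbf r)-E},\qquad\mathbf r=\mathbf K-\mathbf p-\mathbf q.\tag{7}
$$

Equations (5)–(7) are the Skorniakov–Ter-Martirosian equations [14] for this system. They retain both bands and, as usual, define the zero-range problem.

The operator $F(E)$ obeys a variational criterion of Birman–Schwinger type (compare Ref. [15]), proved in Appendix B.

**(C)** If $F(E_0)$ is negative on an $N$-dimensional space of trial functions for some $E_0<\Sigma$, there are at least $N$ trimers below $E_0$. If $\Sigma<T_3$, one may also take $E_0=\Sigma$. The criterion holds separately in each symmetry sector.

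We will use trial functions $f=\psi(\mathbf p)u(\mathbf p)$, for which

$$
\langle f,Ff\rangle=\int d^2p\,d(\mathbf p)|\psi(\mathbf p)|^2+\frac1\pi\int d^2p\,d^2q\,\psi^*(\mathbf p)x(\mathbf p,\mathbf q)\psi(\mathbf q),\tag{8}
$$

$$
d(\mathbf p)=D\big(\mathbf K-\mathbf p,E-\epsilon(\mathbf p)\big),\qquad 
x(\mathbf p,\mathbf q)=\sum_s\frac{u^\dagger(\mathbf p)P_{-s}(\mathbf r)u(\mathbf q)}{\epsilon(\mathbf p)+\epsilon(\mathbf q)+\epsilon_s(\mathbf r)-E}.\tag{9}
$$

## III. Properties of the bound trimer states

### A. Infinitely many trimers at $\mathbf K=0$

Let $\beta=0$ and $\mathbf H=\mathbf K=0$, with $\alpha$ and $E_B$ arbitrary. The threshold $T_3=-3\alpha^2/2$ is attained by three momenta at $120^\circ$ on the ring $k=\alpha$. By (P2), any two of these particles can bind, so $\Sigma<T_3$.

The quantity minimized in (4) is

$$
\tfrac34p^2-\alpha p+\left[E_2(p)-p^2/4\right].
$$

The bracket is concave and rotation invariant, so it does not increase with $p$. The minimum is therefore attained on a ring of radius

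$$
p_*\ge2\alpha/3.\tag{10}
$$

We choose $u=(e^{-i\theta_p/2},-e^{i\theta_p/2})^T/\sqrt2$ and $\psi=R(p)e^{ij\theta_p}$, where the half-integer $j$ is the total angular momentum. For real $R$, Eq. (8) becomes

$$
\frac{\langle f,Ff\rangle}{2\pi}=\int p\,dp\;d(p)R(p)^2+2\iint p\,dp\;q\,dq\;R(p)x_j(p,q)R(q).\tag{11}
$$

Here $x_j=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}e^{-ij\theta}x$ and $\theta=\theta_p-\theta_q$.

Set $E=\Sigma$. Then $d(p)$ is smooth and nonnegative and vanishes at $p_*$, so $d(p)=O((p-p_*)^2)$. Let $R=1$ for $|p-p_*|<\omega$ and $R=0$ otherwise. As $\omega\to0$, the first term of (11) is $O(\omega^3)$, while the second is $8\omega^2p_*^2[x_j(p_*,p_*)+o(1)]$. By (C), there is a trimer in every channel with $x_j(p_*,p_*)<0$.

These coefficients can be found in closed form. On the ring, $|\mathbf p+\mathbf q|=2p_*\cos\tau$ with $\tau=\theta/2$. The numerators in (9) are $(\cos\tau\pm1)/2$ for $s=\mp$. Hence

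$$
x=y(\tau)-y(\tau+\pi),\qquad y(\tau)=\frac{1+\cos\tau}{(2p_*\cos\tau-\alpha)^2+\kappa^2},
$$

where $\kappa^2=2(p_*-\alpha)^2+2(T_3-\Sigma)>0$. Define

$$
z=\frac{\alpha+i\kappa}{2p_*}=\cosh\xi,\qquad \xi=a+i\vartheta,\qquad a>0,\quad 0<\vartheta<\frac\pi2.
$$

Then $y=(2p_*\kappa)^{-1}\,\mathrm{Im}[(1+z)/(\cos\tau-z)]$. Since $n=2|j|$ is odd, $x_j$ is twice the $n$th Fourier coefficient of $y$. Using

$$
\int_0^{2\pi}\frac{d\tau}{2\pi}\frac{e^{-in\tau}}{\cosh\xi-\cos\tau}=\frac{e^{-n\xi}}{\sinh\xi},
$$

we find

$$
x_j(p_*,p_*)=-\frac{\mathrm{Im}[\coth(\xi/2)e^{-n\xi}]}{p_*\kappa}
=e^{-na}\,\frac{\sinh a\,\sin n\vartheta+\sin\vartheta\,\cos n\vartheta}{p_*\kappa\,(\cosh a-\cos\vartheta)}.\tag{12}
$$

The last numerator is a nonzero multiple of $\sin(n\vartheta+\mathrm{const})$. When $|j|$ increases by one, its phase advances by $2\vartheta<\pi$. The phase cannot skip an open interval of length $\pi$, so $x_j$ is negative at least once in each period. Equation (10) gives

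$$
\cosh a\,\cos\vartheta=\frac{\alpha}{2p_*}\le\frac34.\tag{13}
$$

Thus $\vartheta>\pi/5$, and the channels with $x_j<0$ have lower density at least $\vartheta/\pi>1/5$.

For $|j|=3/2$, put $v=4\cos^2\vartheta$. The sign of (12) is that of

$$
(v-1)\sinh a-(3-v)\cos\vartheta .
$$

This is negative if $v\le1$. Otherwise (13) gives $1<v\le9/4$ and $\sinh^2a\le9/(4v)-1$. The square of the first term is then at most

$$
(v-1)\left(\tfrac94-v\right)\frac{v-1}{v}\le\frac{25}{64}\cdot\frac59<\frac14 .
$$

The subtracted term, $3\cos\vartheta-4\cos^3\vartheta$, is at least $9/16$ for $1/2\le\cos\vartheta\le3/4$. So $x_{3/2}<0$ in every case. This proves our main result:

*For every $\alpha>0$ and every $E_B>0$, three identical Rashba fermions have infinitely many trimers at $\mathbf K=0$. The channels $j=\pm3/2$ are always bound, and asymptotically more than one fifth of all channels are bound.*

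### B. The binding energy at weak attraction

We keep $\beta=0$ and $\mathbf H=\mathbf K=0$, and let $\ell\to\infty$. Property (P4) applies at $Q_0=\alpha$. The Hessian on the ring is $\mathbf n\mathbf n^T$, so $\nu=3/4$, $\det\overline W=3/16$ and $A=\sqrt3$.

From (4) and $T_2\ge-\alpha^2$,

$$
\Delta(\alpha)\le T_3-\Sigma\le\Delta(p_*)-\tfrac12(p_*-\alpha)^2 .
$$

Thus $(p_*-\alpha)^2\le2\Delta(p_*)\to0$, so (P4) also gives $\Delta(p_*)/\Delta_0\to1$. It follows that

$$
T_3-\Sigma=\Delta_0[1+o(1)],\qquad\Delta_0\propto\alpha^2(E_B/\alpha^2)^{1/\sqrt3}.
$$

Take $E=T_3-B\Delta_0$ with $B>1$, and write $p=\alpha+\sqrt{2B\Delta_0}\,s$ and $q=\alpha+\sqrt{2B\Delta_0}\,s'$. Equation (3) gives $d\to\sqrt3\ln[B(1+s^2)]$.

The kernel $x$ has two Lorentzian peaks, at $\theta=\pm2\pi/3+o(1)$, where $r=|\mathbf p+\mathbf q|=\alpha$. It is bounded away from them. At the peaks the numerator tends to $3/4$, the denominator is

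$$
B\Delta_0(1+s^2+s'^2)+\tfrac12(r-\alpha)^2,
$$

and $|dr/d\theta|\to\sqrt3\alpha/2$. Integrating over $\theta$ gives, uniformly for bounded $s$ and $s'$,

$$
\sqrt{2B\Delta_0}\;x_j\to\frac{\sqrt3\cos(2\pi j/3)}{\alpha\sqrt{1+s^2+s'^2}}.
$$

For compactly supported $R(s)$, the form (11), divided by a positive factor, therefore tends to

$$
\int ds\,R(s)^2\ln[B(1+s^2)]+2\cos\frac{2\pi j}3\iint ds\,ds'\frac{R(s)R(s')}{\sqrt{1+s^2+s'^2}}.\tag{14}
$$

Choose $R=1/(1+s^2)$. Then $\int R^2=\pi/2$, and the mean of $\ln(1+s^2)$ with weight $R^2$ is $\ln4-1$. The double integral is at least 4, because $1+s^2+s'^2\le(1+s^2)(1+s'^2)$.

When the cosine equals $-1$, (14) is therefore negative for $\ln(4B)-1<16/\pi$. It stays negative if $R$ is cut off far enough out. By (C), *for each of $j=\pm3/2,\pm9/2,\pm15/2,\dots$, the lowest trimer energy $E_j$ satisfies*

$$
\liminf_{\ell\to\infty}\frac{T_3-E_j}{T_3-\Sigma}\ge\frac14e^{1+16/\pi}>110.\tag{15}
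$$

### C. Finite momentum and Dresselhaus coupling

For fixed, compactly supported trial functions, $\langle f,Ff\rangle$ is continuous in $\beta$, $\mathbf H$ and $\mathbf K$, and so is $\Sigma$. By (C), any given finite number of the trimers above survives small changes of these parameters.

At weak attraction we can dispense with rotational symmetry altogether. Let $\gamma<1$, $\mathbf H$ and $\mathbf K$ be arbitrary, subject only to

$$
\min_{\mathbf k}\,[2\epsilon(\mathbf k)+\epsilon(\mathbf K-2\mathbf k)]>T_3(\mathbf K).\tag{16}
$$

This says that no triple attaining $T_3$ contains two equal momenta. By (P2), $\Sigma<T_3$, so we may set $E=\Sigma$.

Let $\mathbf p_*$ attain the minimum in (4), and let $(\mathbf q_*,\mathbf r_*)$ attain $T_2(\mathbf K-\mathbf p_*)$. Then

$$
\Delta:=\Delta(\mathbf K-\mathbf p_*)=\epsilon(\mathbf p_*)+\epsilon(\mathbf q_*)+\epsilon(\mathbf r_*)-\Sigma\ge T_3-\Sigma>0 .
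$$

Suppose that there is no trimer along some sequence $\ell\to\infty$. By (P3), $\Delta\to0$ and hence $\Sigma\to T_3$. Along a subsequence, $(\mathbf p_*,\mathbf q_*,\mathbf r_*)$ converges to a triple attaining $T_3$. Its three momenta are distinct, and so are its three vectors $\mathbf n$.

We use two trial functions, each of unit integral. The first is

$$
\psi_1=\frac{1}{2\pi M|\mathbf p-\mathbf p_*|^2}\quad\text{on}\quad e^{-2M}<|\mathbf p-\mathbf p_*|<e^{-M}.
$$

At fixed $\ell$ we have $d=O(|\mathbf p-\mathbf p_*|^2)$, so $\int d\,\psi_1^2=O(1/M)$. As $M\to\infty$, $\psi_1$ acts as a delta function in the exchange term and costs nothing in the first term of (8). This is the familiar mechanism of weak binding in two dimensions [16]. The second function, $\psi_2$, is constant on the disc $|\mathbf q-\mathbf q_*|<\sqrt\Delta$.

We now estimate the $2\times2$ matrix of (8) for $M\to\infty$. Below, $c$ and $C$ are positive constants independent of $\ell$.

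- By (16), $x(\mathbf p_*,\mathbf p_*)$ stays bounded, so $F_{11}\le C$.
- For the same reason, $x$ is bounded when both arguments lie in the disc. Also $d\le\ell+C$ there. Hence $F_{22}\le C\ell/\Delta$.
- For $\mathbf q$ in the disc, the $s=-$ denominator of $x(\mathbf p_*,\mathbf q)$ lies between $\Delta$ and $C\Delta$, since it is smooth and minimal at $\mathbf q_*$. Its numerator converges to a number of modulus $\frac12[(1-\mathbf n_p\cdot\mathbf n_r)(1-\mathbf n_q\cdot\mathbf n_r)]^{1/2}>0$. The $s=+$ term is bounded. Hence $|F_{12}|\ge c/\Delta$.

A suitable combination $\psi_1+\chi\psi_2$ therefore makes (8) at most $C-c/(\ell\Delta)$. This is negative for large $\ell$ by (P3), so (C) gives a contradiction. We conclude:

*Whenever (16) holds, a trimer exists for all sufficiently weak attraction.*

There are two simple examples at $\mathbf H=0$. For pure Rashba coupling, (16) holds for all $K<\alpha$. Indeed, $T_3$ is then attained on the ring, where $|2\mathbf k+\mathbf k'|\ge\alpha$.

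For $\mathbf K=0$ and general $\gamma$, Eq. (A2) gives

$$
T_3=-\tfrac16\max\sum_{i<j}|L\mathbf n_i-L\mathbf n_j|^2,
$$

with the maximum taken over unit vectors. Put $\eta=(1-\gamma)/(1+\gamma)$. In units of $(\alpha+\beta)^2$, the sum is at most 8 if two vectors coincide. For the vectors $(-1,0)$ and $(\cos\theta,\pm\sin\theta)$ it equals $8+(6\eta^2-4)\theta^2+O(\theta^4)$. Thus (16) holds when $\eta^2>2/3$, that is, for $\gamma<5-2\sqrt6\approx0.101$.

## IV. The low-density gas in a Zeeman field

### A. Qualitative discussion

The trimers of Sec. III lie below the continuum at their own total momentum. A collision that changes this momentum might still break them up. We now show that a Zeeman field can remove this possibility.

For $\gamma>0$ the lower band has two minima. A field $\mathbf H=(0,H)$ keeps them degenerate but rotates their effective-mass tensors in opposite senses. At small $\gamma$ the masses are very anisotropic, so a fermion in one valley is heavy along a direction in which a fermion in the other is light. This plays the role of a mass imbalance, somewhat as confinement does in mixed-dimensional gases [17].

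### B. Quantitative results

Let $0<H<4\alpha\beta$. In units where $\alpha+\beta=1$, we have $L=\mathrm{diag}(1,\eta)$ and can write $H=(1-\eta^2)\cos\phi$ with $0<\phi<\pi/2$. By (A2), the band minima are $\mathbf k_\pm=L\mathbf n_\pm$, with $\mathbf n_\pm=(\pm\sin\phi,\cos\phi)$. Their Hessians are

$$
W_\pm=\begin{pmatrix}\sin^2\phi&\pm\eta\sin\phi\cos\phi\\ \pm\eta\sin\phi\cos\phi&1-\eta^2\sin^2\phi\end{pmatrix}>0 .
$$

We measure single-particle energies from the band minimum. Property (P4) applies at $\mathbf Q_0=\mathbf k_++\mathbf k_-$ and defines a scale $\Delta_0$.

We first find the lowest dimer energy over all momenta, $-\Delta_2=\min_{\mathbf Q}E_2(\mathbf Q)$. Clearly $\Delta_2\ge\Delta(\mathbf Q_0)$. At a minimizing $\mathbf Q$ we have $T_2(\mathbf Q)\le\Delta(\mathbf Q)\to0$, so $\mathbf Q$ can accumulate only at $\mathbf Q_0$ or $2\mathbf k_\pm$.

Near $2\mathbf k_\pm$ and for $E<0$, the only small denominator in (2) occurs near $\mathbf k=0$. There it is at least $ck^2$, while $w_{--}=O(k^2)$. So $D-\ell$ is bounded, and $D$ cannot vanish at large $\ell$.

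Near $\mathbf Q_0$ we have $c|\mathbf Q-\mathbf Q_0|^2\le T_2(\mathbf Q)\le\Delta(\mathbf Q)$, so (P4) gives $\Delta(\mathbf Q)/\Delta_0\to1$. Since $\Delta_2\le\Delta(\mathbf Q)$, it follows that $\Delta_2/\Delta_0\to1$. By (4), $\Sigma\ge-\Delta_2$ at every total momentum.

Now take $\mathbf K=2\mathbf k_++\mathbf k_-$ and $E=-B\Delta_0$ with $B>1$. Write the displacements from the minima as $\sqrt{\Delta_0}\,\overline W^{-1/2}O\mathbf p$, where $O$ is a rotation by $45^\circ$. To leading order, the dispersions in units of $\Delta_0$ are

$$
e_+(\mathbf p)=(1-t)p_x^2+tp_y^2,\qquad e_-(\mathbf p)=tp_x^2+(1-t)p_y^2,
$$

where

$$
1-2t=\frac{\eta\cos\phi}{\sqrt{1-\eta^2\sin^2\phi}}=\frac{\zeta}{\sqrt{4+\zeta^2}},\qquad
\zeta=\frac{H}{4\alpha\beta}\,\frac{1-\gamma}{\sqrt\gamma}.\tag{17}
$$

In the same variables, $T_2/\Delta_0\to t(1-t)p^2$.

Let $\psi$ be compactly supported in the scaled variable around $\mathbf k_+$. We use (3) for $d$. The numerator of the singular term of $x$ tends to $\nu$, and the Jacobian is $J=\Delta_0/\sqrt{\det\overline W}$. Since $J\nu/\Delta_0=A$, the form (8) divided by $AJ$ converges to

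$$
\int d^2p\,|\psi|^2\ln\!\big[B+(1-t^2)p_x^2+t(2-t)p_y^2\big]
+\frac1\pi\int\frac{d^2p\,d^2q\;\psi^*(\mathbf p)\psi(\mathbf q)}{B+p^2+q^2+2tp_xq_x+2(1-t)p_yq_y}.\tag{18}
$$

Appendix C shows that, for any $\lambda>0$, this form takes negative values when $0<B<B_\lambda(t)$, where

$$
B_\lambda(t)=\frac45\left(1-\frac{3t}{2\lambda^2}\right)e^{(1-t)I(\lambda)},\qquad
I(\lambda)=\sqrt\pi\,(1+2\lambda^2)\,e^{\lambda^2}\mathrm{erfc}\,\lambda-2\lambda.\tag{19}
$$

By (C), *whenever $B_\lambda(t)>1$, there is a trimer of energy $-\Delta_3$ at sufficiently weak attraction, and*

$$
\liminf_{\ell\to\infty}\Delta_3/\Delta_2\ge B_\lambda(t).\tag{20}
$$

The tabulated values $\mathrm{erfc}\,0.6\approx0.396144$ and $\mathrm{erfc}\,0.3\approx0.671373$ give the following bounds. The last column shows when the condition on $\zeta$ can be met with $H<4\alpha\beta$.

| Condition | $t$ | $\lambda$ | $I(\lambda)$ | $B_\lambda(t)$ | Attainable for |
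|---|---|---|---|---|---|
| $\zeta\ge4$ | $<0.053$ | 0.6 | $>0.530$ | $>1.02$ | $0<\gamma<0.055$ |
| $\zeta\ge8$ | $<0.015$ | 0.3 | $>0.936$ | $>1.508$ | $0<\gamma<0.015$ |

As $\zeta\to\infty$, the bound optimized over $\lambda$ tends to $\frac45e^{\sqrt\pi}>4.7$.

For $\zeta\ge4$ and weak attraction, the trimer thus lies below every atom-dimer and three-atom state, at any total momentum. For $\zeta\ge8$ we also have $2\Delta_3>3\Delta_2$. Three dimers then release energy by rearranging into two trimers, so a gas of pairs is not the ground state in the low-density limit.

## V. Conclusion

The Rashba-Dresselhaus model with a purely $s$-wave, zero-range attraction binds three identical fermions. For pure Rashba coupling at zero total momentum, there are infinitely many trimers at every interaction strength. This follows from the sign changes in the closed-form exchange amplitude (12).

At weak attraction, trimers also exist wherever the free-particle condition (16) holds. A suitable in-plane field makes them stable against any breakup and can favor them over dimers. In that regime the molecular gas of Ref. [4] must be supplemented by larger clusters.

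The constants in (15) and (20) are variational bounds, and we have not determined how large $\ell$ must be in the weak-attraction results. We leave open whether a trimer can be the absolute three-body ground state at zero field, and whether clusters of four or more fermions bind.

## Appendix A: Two-particle estimates

Let $\sigma=Q^2/4-E$ be large, with $Q^2=O(\sigma)$. The free pair Hamiltonian minus $E$ equals $k^2+\sigma+V$, where $\|V\|\le C(k^2+\sigma)^{1/2}$. Its inverse differs from $(k^2+\sigma)^{-1}$ by $O((k^2+\sigma)^{-3/2})$. Hence

$$
D=\ln(\sigma/E_B)+O(\sigma^{-1/2}).\tag{A1}
$$

The same expansion at large $k$ shows that (2) converges and may be differentiated under the integral.

Equation (A1) implies that $E_2$ is finite and that $E_2\ge Q^2/8$ at large $Q$. Since $E_2$ is nondecreasing in $\ell$, the minimizing momenta used in the text stay bounded as $\ell\to\infty$.

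*Proof of (P1).* Put $E=Q^2/4+e$. The free pair Hamiltonian minus $E$ is affine in $(\mathbf Q,e)$, and matrix inversion is convex on positive matrices. So $D$ is concave on the convex set $e<T_2-Q^2/4$. The subset where $D>0$ is then convex, and its upper boundary is $e=E_2-Q^2/4$.

*Proof of (P2).* Write

$$
\epsilon(\mathbf k)=\min_{|\mathbf n|=1}\left[\tfrac12|\mathbf k-L\mathbf n|^2-\tfrac12|L\mathbf n|^2-\mathbf n\cdot\mathbf H\right].\tag{A2}
$$

For a configuration attaining $T_N$, fix any minimizing vectors $\mathbf n_i$. The momenta must minimize the resulting quadratic expression, so $\mathbf k_i-L\mathbf n_i$ is independent of $i$. At a band degeneracy every $\mathbf n_i$ would be minimizing, which is incompatible with this relation. Since $L$ is invertible, $\mathbf k_i\ne\mathbf k_j$ is equivalent to $\mathbf n_i\ne\mathbf n_j$.

At a minimizing pair of unequal momenta we therefore have $w_{--}>0$. The corresponding denominator in (2) grows at most quadratically away from the minimum. Hence $D\to-\infty$ as $E\to T_2$, and $D$ has a zero.

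*Proof of (P3).* Let $e_{\mathbf Q}(\mathbf k)=\epsilon(\mathbf k_1)+\epsilon(\mathbf k_2)-T_2(\mathbf Q)\ge0$. If $\Delta>0$, then $D=0$ and $\sum w_{s_1s_2}=1$ give

$$
\ell\le C+\int_{k<k_0}\frac{d^2k}{\pi}\frac1{e_{\mathbf Q}+\Delta},
$$

with $C$ and $k_0$ fixed for bounded $\mathbf Q$. Thus $\Delta=O(1/\ell)$.

Now multiply by $\Delta$, and take any sequence $\ell\to\infty$ along which $\mathbf Q$ converges. The limiting $e_{\mathbf Q}$ is nonconstant and is real analytic away from at most two points, so it is positive almost everywhere. Dominated convergence, applied to $\Delta/(e_{\mathbf Q}+\Delta)\le1$, gives $\ell\Delta\to0$.

*Proof of (P4).* For $\mathbf Q$ near $\mathbf Q_0$, the minima of $e_{\mathbf Q}$ are two points $\pm\mathbf k(\mathbf Q)$ that depend smoothly on $\mathbf Q$. Let $\mathbf y$ be the displacement from either point. On a small fixed disc,

$$
e_{\mathbf Q}=\mathbf y\cdot\overline W\mathbf y+O(y^3+\sqrt\delta\,y^2),\qquad w_{--}=\nu/2+O(y+\sqrt\delta).
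$$

The difference between $w_{--}/(e_{\mathbf Q}+\delta)$ and $(\nu/2)/(\mathbf y\cdot\overline W\mathbf y+\delta)$ is $O(1/y)$ and converges pointwise. Its integral therefore tends to a constant.

The latter expression, integrated over both discs, contributes $A\ln\delta+\mathrm{const}+o(1)$ to $D$. All remaining parts of $D-\ell$ are continuous at threshold. This gives (3).

## Appendix B: Proof of the binding criterion

Fix $E_1<T_3$. For $E\le E_1$, every denominator in (7) is at least $c(1+p^2+q^2)$. Since

$$
\int\frac{d^2q}{q\,(p^2+q^2)}=\frac{\pi^2}{p},
$$

the Schur test shows that $X$ is bounded, uniformly in $E$. It is Hermitian by (7), and its restriction to bounded $p$ is Hilbert–Schmidt.

By (A1), the multiplicative part of $F$ grows like $\ln(p^2+|E|)$. So $F(E)$ is self-adjoint, $X$ is a relatively compact perturbation, and $F(E)>0$ for sufficiently negative $E$.

For $E<\Sigma$, the multiplicative part is bounded below by a positive constant. The essential spectrum of $F(E)$ is then strictly positive. The bound on the denominators also shows that $\partial_EF$ is bounded, so the min-max values of $F(E)$ are continuous in $E$.

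If the lowest $N$ min-max values are negative at $E_0<\Sigma$, each of them vanishes at some $E<E_0$. There it lies below the essential spectrum, so it yields a square-integrable solution of $F(E)f=0$.

The corresponding wave function (5) is antisymmetric. It is normalizable because $(1+p^2+q^2)^{-2}$ is integrable in $\mathbf q$, uniformly in $\mathbf p$. To see that it is nonzero, restrict $\mathbf k_1$ to a bounded set on which $f\ne0$. There the first source term in (5) has infinite norm, while the other two have finite norm.

For two solutions, the resolvent identity gives

$$
0=\langle f',[F(E')-F(E)]f\rangle=\frac{E-E'}{3\pi}\int d^2p\,d^2q\;\Psi'^\dagger\Psi .
$$

States with different energies are thus orthogonal, and we obtain $N$ independent trimers.

If $\Sigma<T_3$, negativity at $E=\Sigma$ persists slightly below $\Sigma$ by continuity. The whole argument may be restricted to any symmetry sector.

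## Appendix C: The trial function for Eq. (18)

Take $\psi=p_y\,e^{-ap_x^2-cp_y^2}$. Its squared norm is $\pi/(8a^{1/2}c^{3/2})$, and it has $\langle p_x^2\rangle=1/(4a)$ and $\langle p_y^2\rangle=3/(4c)$. By Jensen's inequality, the normalized first term of (18) is at most

$$
\ln\left[B+\frac1{4a}+\frac{3t}{2c}\right].
$$

In the second term we use $1/Z=\int_0^\infty e^{-sZ}ds$ and perform the Gaussian integrals. After normalization the result is

$$
-4(1-t)\,a^{1/2}c^{3/2}\int_0^\infty\frac{s\,e^{-Bs}\,ds}{[(a+s)^2-t^2s^2]^{1/2}\,[(c+ts)(c+(2-t)s)]^{3/2}} .
$$

The denominator is at most $a\,e^{s/a}\,[c\,e^{ts/c}(c+2s)]^{3/2}$.

Now choose $a=1/\mu$ and $c=\lambda^2/\mu$, with $\mu>0$ fixed by $B=\mu[1-3t/(2\lambda^2)]$. Then $B+3t/(2c)=\mu$. Substituting $v=2\mu s$, we find that the normalized form (18) is at most

$$
\ln\frac{5\mu}4-(1-t)\int_0^\infty\frac{v\,e^{-v}\,dv}{(v+\lambda^2)^{3/2}} .
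$$

The integral equals $I(\lambda)$, so this expression is negative exactly when $B<B_\lambda(t)$. By dominated convergence, (18) remains negative when $\psi$ is cut off at a sufficiently large radius.

## References

1. O. I. Kartavtsev and A. V. Malykh, J. Phys. B **40**, 1429 (2007).
2. L. Pricoupenko and P. Pedri, Phys. Rev. A **82**, 033625 (2010).
3. J. P. Vyasanakere and V. B. Shenoy, Phys. Rev. B **83**, 094515 (2011).
4. S. Takei, C.-H. Lin, B. M. Anderson and V. Galitski, *Low-density molecular gas of tightly-bound Rashba-Dresselhaus fermions*, arXiv:1111.2340.
5. P. Zhang, L. Zhang and W. Zhang, Phys. Rev. A **86**, 042707 (2012).
6. U. Ebling, U. Zülicke and J. Brand, arXiv:2112.09336.
7. R. N. Kalkan and M. Iskin, arXiv:2608.21110.
8. Z.-Y. Shi, X. Cui and H. Zhai, Phys. Rev. Lett. **112**, 013201 (2014).
9. X. Cui and W. Yi, Phys. Rev. X **4**, 031026 (2014).
10. X. Qiu, X. Cui and W. Yi, arXiv:1607.03580.
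11. M. Iskin, arXiv:2102.06730.
12. A. V. Chaplik and L. I. Magarill, Phys. Rev. Lett. **96**, 126402 (2006).
13. J. Brüning, V. Geyler and K. Pankrashkin, J. Phys. A **40**, F113 (2007).
14. G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).
15. M. Griesemer and U. Linden, arXiv:1805.07229.
16. B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).
17. Y. Nishida and S. Tan, Phys. Rev. Lett. **101**, 170401 (2008).
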